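\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\ft{{\mathfrak t}}
\def\fa{{\mathfrak a}}
\def\del{\partial}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\HF{\mathrm{HF}}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}\,}
\def\spann{\mathrm{span}}

\begin{document}

\title[Strong closing property and torus symmetry]{Strong closing property of torus invariant and near-periodic contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two sufficient criteria for strong closing property which hold in every dimension and need no action selecting functor. The first shows that a contact form on a closed connected $(2n-1)$-manifold satisfies strong closing property whenever it is invariant under an effective action of an $(n-1)$-torus. In particular, Irie's conjecture on ellipsoids extends to all star-shaped toric domains. Here a periodic orbit exists for every small nonzero value $t$ of the perturbation parameter, and its period is $o(1/|t|)$. The second criterion gives an unconditional proof of strong closing property for near-periodic contact forms on arbitrary closed manifolds.
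\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and notations}

We work in the $C^\infty$ category, and contact manifolds have dimension $2n-1\ge 3$. For a contact form $\lambda$ on $Y$, let $R$ be its Reeb vector field and $(\ph^\tau)_{\tau\in\R}$ its Reeb flow. We write $P(Y,\lambda)$ for the set of periodic Reeb orbits, not necessarily simple, and $T_\gamma$ for the period of $\gamma\in P(Y,\lambda)$.

The letter $\T$ denotes a compact connected torus, with Lie algebra $\ft$. If $\T$ acts preserving $\lambda$, we identify $\xi\in\ft$ with the vector field it generates and put $\mu_\xi:=\lambda(\xi)$. This function is $\T$-invariant, and $d\mu_\xi=-i_\xi d\lambda$.

\subsection{Strong closing property}

\begin{defn}[\cite{Irie}]
A contact form $\lambda$ on a closed manifold $Y$ satisfies \textit{positive (resp. negative) strong closing property} if, whenever $h\in C^\infty(Y)\setminus\{0\}$ is nonnegative (resp. nonpositive), one of the forms $e^{th}\lambda$ with $t\in[0,1]$ has a periodic Reeb orbit which meets $\supp h$.
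\end{defn}

The main theorem of \cite{Irie} deduces both properties from the vanishing of a spectral gap. Given an action selecting functor $\Phi$, such as contact homology, functionals $\alpha$ on $\Phi(S^{2n-1})$ act on classes $\sigma\in\Phi(Y)$. The hypothesis is that the associated action selectors satisfy
\begin{equation}\label{eqn_gap}
\inf_{\sigma\ne0,\ |\alpha|>0}\frac{c^\Phi_\sigma(\lambda)-c^\Phi_{\alpha\sigma}(\lambda)}{|\alpha|}=0,
\end{equation}
where $|\alpha|$ is the action below which $\alpha$ vanishes. In dimension three (\ref{eqn_gap}) always holds for embedded contact homology, which recovers the closing lemma of \cite{Irie_dense}.

\subsection{Results in high dimensions}

It is open whether every contact form in dimension at least five satisfies strong closing property (see \cite{Irie_survey} and \cite{Hutchings} Section 1.6). Irie \cite{Irie} conjectured it for boundaries of ellipsoids. This was proved by \cite{CDPT}, which verified a version of (\ref{eqn_gap}), and by \cite{CS}, which treated $\gamma$-rigid Hamiltonian diffeomorphisms. Related results for typical perturbations of integrable systems were obtained in \cite{Xue}. Ellipsoids belong to the following class, introduced in \cite{CDPT}.

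\begin{defn}
$\lambda$ is \textit{near-periodic} if there are $u_j\in C^\infty(Y)$ and $T_j\ge1$ such that the time $T_j$ Reeb flow of $e^{u_j}\lambda$ is the identity and $T_j\|u_j\|_{C^0}\to0$.
\end{defn}

In \cite{CDPT}, strong closing property of near-periodic forms is reduced to a conjecture on contact homology. The most general result known to us is due to Chaidez and Tanny \cite{CT}, who prove strong closing property for Hofer near-periodic systems using elementary spectral gaps. For contact forms, their theorem assumes foundational results on Gromov--Witten theory and neck stretching for orbifolds.

\subsection{Main results}

Our first result goes beyond the near-periodic class.

\begin{thm}\label{thm_torus}
Let $\lambda$ be a contact form on a closed connected manifold $Y$ of dimension $2n-1$, invariant under an effective action of a torus $\T$. Suppose that one of the following holds:
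\begin{itemize}
\item[(a):] $\dim\T\ge n-1$.
\item[(b):] $R$ is tangent to the orbits of $\T$.
\end{itemize}
Let $h\in C^\infty(Y,\R_{\ge0})\setminus\{0\}$. Then for every $t\ne0$ sufficiently close to $0$ there is $\gamma_t\in P(Y,e^{th}\lambda)$ which meets $\{h>0\}$, and these orbits satisfy $\lim_{t\to0}tT_{\gamma_t}=0$. In particular, $\lambda$ satisfies positive and negative strong closing property.
\end{thm}

The function $h$ need not be invariant, and no nondegeneracy, convexity or Diophantine condition is imposed on $\lambda$. Case (a) contains the boundaries of all smooth star-shaped toric domains in $\R^{2n}$, and all contact forms on closed five-manifolds with $\T^2$ symmetry. Case (b) contains all $K$-contact forms, i.e. those whose Reeb flow preserves a Riemannian metric. The conclusion is stronger than strong closing property, which asks for only one value of $t$ and gives no bound on the period.

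\begin{thm}\label{thm_near}
Let $\lambda$ be a contact form on a closed manifold. Suppose that $\lambda$ is near-periodic, or that $\ph^{T_j}\to\id$ in the $C^1$ topology for some sequence $T_j\to\infty$. Then $\lambda$ satisfies positive and negative strong closing property.
\end{thm}

The proof uses neither orbifolds, nor virtual techniques, nor a filling.

\begin{rem}
The following example, which is not used later, is out of reach of both (\ref{eqn_gap}) for contact homology and near-periodicity. Let $n\ge3$ and $Y=\T^n\times\Sigma\subset T^*\T^n$, where $\Sigma\subset\R^n$ is a star-shaped hypersurface. Theorem \ref{thm_torus} applies to $Y$. If $\Sigma$ has a flat piece with irrational normal direction, periodic orbits are not dense. The form is not near-periodic, since $Y$ carries no positive loop of contactomorphisms \cite{CN}.

Let $\Phi$ be contact homology \cite{Pardon}. Below any given action, a small perturbation of the flat metric has only generators of degree in $[n-3,2n-4]$, while generators for a generic ellipsoid have degree at least $2n-2$. The cobordism map $\Phi(Y)\to\Phi(S^{2n-1})\otimes\Phi(Y)$ is multiplicative and preserves degrees on chain level, so its image lies in $1\otimes\Phi(Y)$. Thus $\alpha\sigma=0$ whenever $|\alpha|>0$, and the infimum in (\ref{eqn_gap}) is $+\infty$.
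\end{rem}

\begin{rem}
Our criteria do not formally contain the criterion (\ref{eqn_gap}). In particular they do not reprove the three-dimensional theorem, which corresponds to $\dim\T=n-2$.
\end{rem}

\subsection{Contents of this paper}

In Section 2, we study the frequency map of a Reeb flow tangent to a torus action and select a good fiber of it. In Section 3, we prove the first criterion (Theorem \ref{thm_criterion1}), which also applies to noncompact manifolds. In Section 4, we deduce Theorem \ref{thm_torus}. In Section 5, we recall Floer homology in short action windows and compute an example. In Section 6, we prove the second criterion (Theorem \ref{thm_criterion2}) and deduce Theorem \ref{thm_near}. Sections 5 and 6 are independent of Sections 2--4.

\section{Frequency maps}

In Sections 2 and 3, $E$ is a connected manifold without boundary, possibly noncompact, and $\lambda$ is a contact form on $E$ invariant under an effective action of $\T$. A \textit{frequency map} is a smooth invariant map $\Omega:E\to\ft$ such that $R(y)$ is the value at $y$ of the vector field $\Omega(y)$, for every $y\in E$.

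The next lemma is well known (cf. \cite{HS}).

\begin{lem}\label{lem_frequency}
If $R$ is tangent to the $\T$-orbits on a dense subset of $E$, then a frequency map exists.
\end{lem}
\begin{proof}
The action is free on an open dense set, where $\Omega$ is uniquely determined, smooth and invariant. We must extend it smoothly. By the slice theorem, a neighborhood of any orbit is finitely covered by $\T'\times\R^a\times\C^b$. Here $\T=\T'\times\T''$, and $\T''$ acts only on $\C^b$, with weights which define an injective map $\beta:\ft''\to\R^b$. The $\T'$-component of $R$ is a smooth map to $\ft'$, and its $\R^a$-component vanishes. Its component in the $j$-th factor $\C$ is tangent to the circles $|z_j|=\mathrm{const}$, so it equals $\sqrt{-1}\,b_jz_j$ for a smooth real function $b_j$. The vector $(b_j)_j$ lies in the image of $\beta$ on a dense set, hence everywhere. This gives the extension.
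\end{proof}

Let $\ft^*_\Z$ be the weight lattice, and fix a norm on $\ft^*$.

\begin{lem}\label{lem_fiber}
Let $\Omega$ be a frequency map, and let $W\subset E$ be a nonempty invariant open set. There exist $r\ge0$, elements $\nu,\xi_1,\dots,\xi_r\in\ft$, and a nonempty invariant submanifold $N\subset W$ of codimension $r$, closed as a subset of $W$, with the following properties:
\begin{itemize}
\item[(i):] For $x\in N$, we have $\Omega(x)=\nu$ and $\mathrm{Im}\,d\Omega_x=\spann(\xi_1,\dots,\xi_r)$.
\item[(ii):] The map $v:=(\mu_{\xi_1},\dots,\mu_{\xi_r})$ vanishes on $N$ and is a submersion along $N$. For $x\in N$, the vectors $\nu(x),\xi_1(x),\dots,\xi_r(x)$ form a basis of
\[
F_x:=\{V\in T_xE\mid d\lambda(V,T_xN)=0\}.
\]
\item[(iii):] There are $C,\kappa>0$ with $|m(\xi_i)|\le C|m|^\kappa|m(\nu)|$ for all $i$ and all $m\in\ft^*_\Z$.
\end{itemize}
\end{lem}

The vector $\nu$ may be resonant or Liouville. Property (iii) says only that a small divisor for $\nu$ is also small on the directions in which the frequency varies.

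\begin{proof}
Let $r$ be the maximal rank of $d\Omega$ on $W$. If $r=0$, take for $N$ a component of $W$. Otherwise choose a linear map $\pi:\ft\to\R^r$ such that $u:=\pi\circ\Omega|_W$ is a submersion at some point. By the constant rank theorem, on a neighborhood $U$ of this point we have $\Omega=Z\circ u$, where $Z:u(U)\to\ft$ is smooth and $\pi\circ Z=\id$. We will take $\nu=Z(c)$ and $\xi_i=\del_iZ(c)$ for a suitable $c\in u(U)$.

(iii): let $d=\dim\ft$, and let $L_j(c)$ be the span of the derivatives of $Z$ at $c$ of orders $1,\dots,j$. On some ball the dimensions of $L_1,\dots,L_{d+1}$ are constant, so $L_j=L_{j+1}$ there for some $j\le d$. Then $L_j(c)$ is independent of $c$, and $Z$ takes values in a translate of it. Hence \cite{KM} Proposition 3.4 applies. It gives a smaller closed ball $B$ and $C',\vartheta>0$ such that
\[
\mathrm{vol}\,\{c\in B\mid |f(c)|<\eta\sup\nolimits_B|f|\}\le C'\eta^\vartheta\qquad(\eta>0)
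\]
for every linear combination $f$ of $1$ and the components of $Z$. Take $f=m\circ Z$ and $\eta=|m|^{-\kappa}$ with $\kappa\vartheta>d$. The zero set of a nonzero $f$ is null, so by the Borel--Cantelli lemma, for almost every $c\in B$ there is $C_c$ with
\[
\sup\nolimits_B|m\circ Z|\le C_c|m|^\kappa|m(Z(c))|\qquad(\forall m\in\ft^*_\Z).
\]
The functions $m\circ Z$ lie in a finite dimensional space, on which the $C^0$ and $C^1$ norms are equivalent. Thus (iii) holds for almost every $c\in B$. By Sard's theorem we may also require $c$ to be a regular value of $u$.

(i): let $N$ be a component of $u^{-1}(c)$ which meets $U$. It is invariant and closed in $W$. By maximality of $r$, the maps $d\Omega$ and $du$ have the same kernel near $N$. So near each $x\in N$ we have $\Omega=Z_x\circ u$ for a unique germ $Z_x$ at $c$. This germ is locally constant in $x$, hence equal to the germ of $Z$. This proves (i). Note that $\xi_1,\dots,\xi_r$ are independent in $\ft$.

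(ii): differentiating $\mu_{\Omega(y)}(y)=1$ along $V\in T_yE$ gives
\[
0=-d\lambda(R,V)+\mu_{d\Omega(V)}(y)=\mu_{d\Omega(V)}(y).
\]
Hence $v|_N=0$. Suppose that $\xi\in\spann(\xi_i)$ vanishes at $x\in N$, and let $\Lambda$ be its linearization at $x$. Invariance of $u$ gives $\mathrm{Im}\,\Lambda\subset T_xN$. The function $\mu_\xi$ vanishes on $N$ and has a critical point at $x$, with Hessian $-d\lambda(\Lambda\,\cdot\,,\cdot)$. Therefore
\[
d\lambda(\Lambda^3V,V')=-d\lambda(\Lambda^2V,\Lambda V')=0\qquad(\forall V,V'\in T_xE).
\]
Since also $\lambda\circ\Lambda=0$, we get $\Lambda^3=0$. But $\xi$ is a Killing field of an invariant metric, so $\Lambda$ is skew-symmetric. Thus $\Lambda=0$, and $\xi$ vanishes on $E$. By effectiveness $\xi=0$.

So the $\xi_i(x)$ are independent vectors in $\ker\lambda$. It follows that the forms $d\mu_{\xi_i}=-i_{\xi_i}d\lambda$ are independent at $x$, and that their common kernel is $T_xN$. As $\ker d\lambda$ is spanned by $R(x)=\nu(x)$, we obtain (ii).
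\end{proof}

\section{A criterion in terms of frequency maps}

\begin{thm}\label{thm_criterion1}
Let $\Omega$ be a frequency map on $E$, and let $h\in C^\infty(E,\R_{\ge0})\setminus\{0\}$. Suppose that $\Omega^{-1}(\nu)\cap\{h\ge c\}$ is compact for all $\nu\in\ft$ and $c>0$. Then for every $t\ne0$ sufficiently close to $0$ there is $\gamma_t\in P(E,e^{th}\lambda)$ which meets $\{h>0\}$, and these orbits satisfy $\lim_{t\to0}tT_{\gamma_t}=0$.
\end{thm}

\begin{rem}
The reduction to a function on $N$ in Sections 3.2 and 3.3 follows the method of Weinstein \cite{Weinstein} and Moser \cite{Moser}. Almost periods of a linear flow were applied to closing problems in \cite{CDPT} and \cite{Xue}. The additional difficulty here is that the derivative of the unperturbed flow grows linearly in time. We overcome it by Lemma \ref{lem_fiber} (iii), which yields the almost conserved quantities (\ref{eqn_almost}).
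\end{rem}

The proof occupies the rest of this section. Put $\lambda_t:=e^{th}\lambda$, and let $R_t$ be its Reeb vector field.

\subsection{Coordinates and the choice of time}

Apply Lemma \ref{lem_fiber} to $W:=\T\cdot\{h>0\}$. Let $\bar h:N\to\R_{\ge0}$ be the average of $h|_N$ over the closure of $\exp(\R\nu)$. Since $N$ is invariant, it meets $\{h>0\}$, so $\bar h\not\equiv0$. For $c>0$, the set $\{\bar h\ge c\}$ is closed in $W$ and contained in the compact subset $\T\cdot(\Omega^{-1}(\nu)\cap\{h\ge c\})$ of $W$. Hence $\bar h$ attains its maximum, and
\[
K:=\{x\in N\mid \bar h(x)\ge\tfrac12\max\bar h\}
\]
is compact. By unique ergodicity of minimal linear flows,
\begin{equation}\label{eqn_Birkhoff}
\lim_{T\to\infty}\int_0^1h(\exp(\sigma T\nu)x)\,d\sigma=\bar h(x)\quad\text{uniformly in }x\in K.
\end{equation}

Let $N_0\subset N$ be a relatively compact invariant open set containing $K$. An equivariant tubular projection $x$, together with $v$, identifies an invariant neighborhood of $N_0$ in $E$ with $N_0\times\{v\in\R^r\mid |v|<v_0\}$. In these coordinates $\T$ acts only on the first factor. We use the product of an invariant metric on $N$ and the Euclidean metric.

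Expanding $d\lambda_t(R_t,\xi_i)=0$ gives
\begin{equation}\label{eqn_dv}
dv_i(R_t)=t\big(e^{-th}\,dh(\xi_i)-v_i\,dh(R_t)\big).
\end{equation}
Let $h|_N=\sum_mh_m$ be the Fourier expansion for the $\T$-action, and put
\[
\psi_i:=\sum_{m(\nu)\ne0}\frac{m(\xi_i)}{m(\nu)}\,h_m,\qquad \psi:=(\psi_1,\dots,\psi_r).
\]
On compact sets, each $C^k$ norm of $h_m$ decays faster than any power of $|m|$. By Lemma \ref{lem_fiber} (iii), $\psi_i$ is therefore a smooth real function, and $d\psi_i(\nu)=dh(\xi_i)$ on $N$. Combining this with (\ref{eqn_dv}), we obtain
\begin{equation}\label{eqn_almost}
d(v-t\psi(x))(R_t)=t\,b(x,v,t),\quad\text{where $b$ is smooth and $b(x,0,0)=0$.}
\end{equation}

Let $\delta(T)$ be the distance from $\exp(T\nu)$ to $1$ for a flat metric on $\T$. We choose $T=T(t)$ so that, as $t\to0$,
\begin{equation}\label{eqn_time}
T\to\infty,\qquad \ep:=tT\to0,\qquad \delta(T)/\ep\to0.
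\end{equation}
This is possible because almost periodicity gives
\[
\delta^*(L):=\sup_{L'\ge L}\ \min_{T\in[L',2L']}\delta(T)\to0\qquad(L\to\infty).
\]
Indeed, put $\eta:=\max\{|t|^{1/2},\delta^*(|t|^{-1/2})^{1/2}\}$ and take $T\in[\eta/|t|,2\eta/|t|]$ with $\delta(T)\le\eta^2$. From now on $|t|$ is small, and the constants implicit in $O(\cdot)$ are independent of $t$.

\subsection{The return map}

Replace $v$ by the coordinate $w:=T(v-t\psi(x))$, so that $v=(w+\ep\psi(x))/T$. Consider the region $|w|\le2$. The maps
\[
\Omega_T(x,w):=T\big(\Omega(x,w/T)-\nu\big)
\]
are $\T$-invariant, and bounded in each $C^k$ norm uniformly in $T$. The vector field $TR_t$ is given by
\begin{equation}\label{eqn_ode}
\frac{dx}{d\sigma}=\big(T\nu+\Omega_T(x,w)\big)(x)+O(\ep),\qquad \frac{dw}{d\sigma}=O(\ep),
\end{equation}
where the errors are $O(\ep)$ in each $C^k$ norm with respect to $(x,w)$. For the second equation, note that by (\ref{eqn_almost}) its right side is $\ep Tb(x,(w+\ep\psi)/T,\ep/T)$.

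Substituting $x=\exp(\sigma T\nu)z$ removes the term $T\nu$ from (\ref{eqn_ode}). The errors remain $O(\ep)$ in each $C^k$ norm, because $\T$ is compact. Without the errors, the solutions are $z(\sigma)=\exp(\sigma\Omega_T(z(0),w))z(0)$ with $w$ constant.

Let $(x^+,w^+)$ be the image of $(x,w)$ under the time $T+\theta$ flow of $R_t$. Here $x$ lies in a fixed compact neighborhood of $K$ in $N_0$, and $|w|,|\theta|\le1$. Gronwall's inequality and $\delta(T)\le|\ep|$ give
\begin{equation}\label{eqn_return}
x^+=\exp\big(\Omega_T(x,w)+\theta\,\Omega(x,w/T)\big)x+O(\ep),\qquad w^+=w+O(\ep)
\end{equation}
in the $C^2$ norm with respect to $(x,w,\theta)$.

For $(w,\theta)$ in a small fixed neighborhood of $0$, let $D(x,w,\theta)\in T_xN$ be the initial velocity of the short geodesic $[0,1]\to N$ from $x$ to $x^+$. Consider the equation
\begin{equation}\label{eqn_perp}
D(x,w,\theta)\perp F_x.
\end{equation}
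If the error in (\ref{eqn_return}) is dropped, then $D(x,0,0)=0$, and the derivative of $D$ in $(w,\theta)$ at $(x,0,0)$ is
\[
(w,\theta)\mapsto\big(\del_v\Omega(x,0)w+\theta\nu\big)(x).
\]
By Lemma \ref{lem_fiber} (i) and (ii), this is an isomorphism onto $F_x$, and it does not depend on $T$. The implicit function theorem thus gives a solution $(w(x),\theta(x))$ of (\ref{eqn_perp}) whose $C^1$ norm is $O(\ep)$.

Let $\iota(x)\in E$ be the point with coordinates $(x,w(x))$, and let $\iota^+(x)$ be its image under the time $T+\theta(x)$ flow of $R_t$. In the original coordinates $(x,v)$, both $\iota$ and $\iota^+$ are $O(\ep)$-close in $C^1$ to the inclusion $x\mapsto(x,0)$.

\subsection{The reduced action}

Let $\Gamma_x$ be the loop which follows the flow of $R_t$ from $\iota(x)$ for time $T+\theta(x)$, and returns to $\iota(x)$ along the short geodesic. Put
\[
S(x):=\int_{\Gamma_x}\lambda_t.
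\]

\begin{lem}\label{lem_critical}
If $x\in K$ is a critical point of $S$, then $\iota^+(x)=\iota(x)$.
\end{lem}
\begin{proof}
Let $c_x:[0,1]\to E$ be the short geodesic from $\iota(x)$ to $\iota^+(x)$. Regard its initial velocity $\Delta$ as an element of $T_xN\oplus\R^r=T_{(x,0)}E$. Since $i_{R_t}d\lambda_t=0$, the orbit segment does not contribute to the first variation of $S$. Hence, for $V\in T_xN$,
\[
dS(V)=\int_0^1d\lambda_t(\del_\sigma c_x,\del_Vc_x)\,d\sigma=d\lambda(\Delta,V)+O(|\ep||\Delta||V|).
\]
By (\ref{eqn_perp}) we have $\Delta\perp F_x$. By the definition of $F_x$ and compactness of $K$, the norm of $d\lambda(\Delta,\cdot)|_{T_xN}$ is at least a fixed positive multiple of $|\Delta|$. Thus $dS_x=0$ forces $\Delta=0$.
\end{proof}

\begin{lem}\label{lem_action}
As $t\to0$, $(S-T)/\ep$ converges to $\bar h$ uniformly on $K$. The same holds for the time average of $h$ over the first $T$ units of time of $\Gamma_x$.
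\end{lem}
\begin{proof}
Write this first part of $\Gamma_x$ as $\gamma(\sigma)=\exp(\sigma T\nu)\beta(\sigma)$ with $\sigma\in[0,1]$. Along it $w=O(\ep)$ and $v=O(t)$. So (\ref{eqn_dv}) and (\ref{eqn_ode}) show that $\dot\beta=O(\ep)$. Together with (\ref{eqn_Birkhoff}), this proves the second assertion.

The rest of $\Gamma_x$ has length $O(\ep)$. Since $(\lambda_t-\lambda)(R_t)=1-e^{-th}$, we get
\[
\int_{\Gamma_x}(\lambda_t-\lambda)=\ep\int_0^1h(\gamma(\sigma))\,d\sigma+O(\ep^2)=\ep\,(\bar h(x)+o(1)).
\]

Write $\exp(T\nu)=\exp\zeta$ with $|\zeta|=\delta(T)$. Replacing $\gamma$ by the path $\exp(\sigma\zeta)\beta(\sigma)$ turns $\Gamma_x$ into a loop of length $O(\ep)$. By Stokes' theorem the integral of $\lambda$ over this loop is $O(\ep^2)$. By invariance of $\lambda$,
\[
\int_{\Gamma_x}\lambda=\int_0^1(T\mu_\nu-\mu_\zeta)(\beta(\sigma))\,d\sigma+O(\ep^2).
\]
Along $N$ we have $\mu_\nu=1$ and $d\mu_\nu=-i_Rd\lambda=0$, so $\mu_\nu(\beta(\sigma))=1+O(t^2)$. Thus $\int_{\Gamma_x}\lambda=T+O(\delta(T)+\ep^2)$, which is $T+o(\ep)$ by (\ref{eqn_time}).
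\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion1}]
By Lemma \ref{lem_action}, the maximum of $(S-T)/\ep$ on $K$ is attained at a point $x$ with $\bar h(x)>\frac12\max\bar h$. This is an interior point of $K$ in $N$, hence a critical point of $S$. By Lemma \ref{lem_critical}, $\Gamma_x$ is a periodic orbit of $R_t$. It meets $\{h>0\}$ by Lemma \ref{lem_action}, and its period $T+\theta(x)$ is $o(1/|t|)$ by (\ref{eqn_time}).
\end{proof}

\section{Proof of Theorem \ref{thm_torus}}

Case (b) follows from Lemma \ref{lem_frequency} and Theorem \ref{thm_criterion1} with $E=Y$. In case (a) we pass to a subtorus and assume $\dim\T=n-1$. The Reeb flow is then integrable, but its singularities may be arbitrarily degenerate. We construct a manifold $E$ over $Y$ on which the bad singularities lie at infinity.

\subsection{Elliptic orbits}

The group $\fa:=\R\oplus\ft$ acts on $Y$ by
\[
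a\cdot y:=\ph^\tau(\exp(\zeta)y),\qquad a=(\tau,\zeta).
\]
Call $y\in Y$ \textit{regular} if its stabilizer in $\fa$ is discrete. Equivalently, $\mu:Y\to\ft^*$ is a submersion at $y$. Identify $Y$ with $Y\times\{1\}$ in the symplectization $(M,\omega):=(Y\times\R_{>0},d(s\lambda))$. The action of $\fa$ on the first factor of $M$ is Hamiltonian, with moment map $\Psi=(s,s\mu)$.

Let $O$ be an orbit of dimension $n-k$ and let $y\in O$. The $k$-dimensional isotropy algebra $\fa_y$ acts on the $2k$-dimensional symplectic vector space $V_y:=(T_yO)^\omega/T_yO$. Call $O$ \textit{elliptic} if the image of $\fa_y$ is the Lie algebra of a maximal compact torus of $\mathrm{Sp}(V_y)$. We allow $k=0$.

We use the following form of the action-angle theorem.

\begin{thm}[\cite{DM}, \cite{Eliasson}; see also \cite{MZ}]\label{thm_Eliasson}
Let $O$ be a compact elliptic orbit. There is a chart $G=(G_1,\dots,G_n)$ of $\fa^*$ near $\Psi(O)$ such that $G\circ\Psi$ generates an action of $\R^n/\Z^n$ on a neighborhood of $O$. Regular points are dense in this neighborhood, and the action is free at these points.
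\end{thm}

Let $\fa_+:=\{(\tau,\zeta)\in\fa\mid\tau>0\}$, and let $\hat E$ be the closure in $Y\times\fa_+$ of
\[
\{(y,a)\in Y\times\fa_+\mid y\text{ is regular and }a\cdot y=y\}.
\]

\begin{lem}\label{lem_elliptic}
If $(y,a)\in\hat E$, then the orbit $O$ of $y$ is compact and elliptic.
\end{lem}
\begin{proof}
The stabilizer of $y$ contains $a$ and the integral lattice of $\ft$, so $O$ is compact. The algebra $\fa_y$ acts trivially on $T_yO$, hence also on its dual $T_yM/(T_yO)^\omega$. As $\T$ is compact and acts effectively, $\ft_y:=\ft\cap\fa_y$ therefore acts faithfully on $V_y$. If $\ft_y=\fa_y$, we are done.

Otherwise $\fa_y=\ft_y\oplus\R b$, where the $\R$-component of $b$ is $1$. Consider the real Jordan decomposition of the action of $b$ on $V_y$, and let $\Lambda^e$ be its elliptic part. It commutes with $b$ and $\ft_y$. If $\Lambda^e\notin\ft_y$, then $\ft_y\oplus\R\Lambda^e$ is the Lie algebra of a maximal compact torus. This algebra is its own centralizer, so it contains the action of $b$. That action is then equal to $\Lambda^e$, and $O$ is elliptic.

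It remains to exclude the case $\Lambda^e\in\ft_y$. In this case we change $b$ by an element of $\ft_y$ so that $\Lambda^e=0$. Then the linearization $\Lambda$ of $b$ on $T_yM$ has only real eigenvalues. Take $(y_j,a_j)\to(y,a)$ with $y_j$ regular and $a_j\cdot y_j=y_j$. Write $a_j=\tau_jb+\zeta_j$ and $a=\tau b+\zeta$ with $\zeta_j,\zeta\in\ft$. Note that $g:=\exp\zeta$ fixes $y$.

The differential of $a_j$ at $y_j$ is symplectic and is the identity on a Lagrangian subspace, so it is unipotent. Hence the limit $dg_y\circ e^{\tau\Lambda}$ is unipotent. Its two factors commute. The eigenvalues of the first have modulus one, and those of the second are positive. Since $dg_y$ is semisimple, it is the identity, and so $g=1$. Subtracting $\zeta$ from each $a_j$, we may assume $\zeta_j\to0$.

Now $y_j$ lies on a $\tau_j$-periodic orbit $c_j$ of the vector field $b+\zeta_j/\tau_j$, and $c_j$ is nonconstant because $y_j$ is regular. These orbits converge to the zero $y$ of $b$. In a chart, the functions $\dot c_j/\|\dot c_j\|_{C^0}$ have mean zero and solve the linearized equations. A subsequence converges to a nonzero $\tau$-periodic solution of $\dot V=\Lambda V$ with mean zero. But every periodic solution of this equation is constant, since $\Lambda$ has only real eigenvalues. This is a contradiction.
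\end{proof}

\subsection{Completion of the proof}

In the neighborhood given by Theorem \ref{thm_Eliasson}, the stabilizer of a regular point $y$ is the lattice in $\fa$ with basis $dG_1(\Psi(y)),\dots,dG_n(\Psi(y))$. So Lemma \ref{lem_elliptic} shows that $\hat E$ is, near each of its points, the graph of a smooth map $y\mapsto a(y)$ defined on an open subset of $Y$. Thus $\hat E$ is a manifold, and the projection $p:\hat E\to Y$ is a local diffeomorphism.

The torus $\hat\T:=\R/\Z\times\T$ acts on $\hat E$ by
\[
(\sigma,g)\cdot(y,a):=\big(g((\sigma a)\cdot y),\,a\big).
\]
The pullback of $\lambda$ by the local map $y\mapsto(\sigma a(y))\cdot y$ is $V\mapsto\lambda(V)+\sigma\lambda(da(V))$, where $da(V)\in\fa$ is regarded as a vector field. For $\sigma=1$ this map is the identity, so $\lambda(da(V))=0$. Hence $\hat\T$ preserves $p^*\lambda$.

The action is locally free over regular points. So on each component $E$ of $\hat E$ it becomes effective after dividing by a finite group. It has the frequency map
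\[
\Omega(y,(\tau,\zeta))=(1,-\zeta)/\tau.
\]
Each fiber of $\Omega|_E$ is a closed subset of some $Y\times\{a\}$, hence compact.

Suppose first that $\{h>0\}$ contains a regular point. By Sard's theorem it contains a point $y$ such that $\mu(y)$ is a regular value. The $\fa$-orbit of $y$ is then a component of a fiber of $\mu$, hence compact, and so $y\in p(\hat E)$. Apply Theorem \ref{thm_criterion1} to $p^*\lambda$ and $p^*h$ on a component $E$ with $y\in p(E)$, and project the resulting orbits to $Y$.

Suppose next that $\{h>0\}$ contains no regular point. Let $E$ be a component of $\T\cdot\{h>0\}$. It contains no regular point either, so $R$ is tangent to the $\T$-orbits on the dense subset of $E$ where $\T$ acts freely. Moreover $E\cap\{h\ge c\}$ is compact for $c>0$. We conclude by Lemma \ref{lem_frequency} and Theorem \ref{thm_criterion1}.
\qed

\section{Floer homology in short action windows}

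\subsection{Basic properties}

Let $\lambda$ be any contact form on a closed manifold $Y$, and let $(M,\omega)=(Y\times\R_{>0},d(s\lambda))$. Put $S^1=\R/\Z$. For $H\in C^\infty(S^1\times M)$ define $X_H$ by $i_{X_H}\omega=-dH$, and denote its flow by $\ph_H^\sigma$. The action of a loop $x$ is $\int H(\sigma,x(\sigma))\,d\sigma-\int x^*(s\lambda)$.

Let $\mathcal H$ be the set of $H$ which are equal to a constant $H_-\ge1/30$ on $\{s\le1/100\}$, and to a constant $\ge1/30$ for large $s$. The actions of the $1$-periodic orbits of $H\in\mathcal H$ form a compact null set, called the spectrum of $H$.

Fix a compatible almost complex structure $J_0$ of contact type. We use only almost complex structures which equal $J_0$ on $\{s\le1/100\}$ and for large $s$. By the monotonicity lemma there is $\hbar\in(0,1/30)$ such that every $J_0$-holomorphic curve crossing $Y\times[1/200,1/100]$ has area greater than $\hbar$.

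Let $I\subset(-\hbar/2,\hbar/2)$ be an interval whose endpoints are not in the spectrum of $H$. Orbits with action in $I$ avoid the two ends of $M$. Floer cylinders between them have energy less than $\hbar$. They stay in a compact set, by the choice of $\hbar$ and the maximum principle, and there is no bubbling because $\omega$ is exact. The same holds for monotone continuation cylinders. Hence the usual construction (see \cite{BPS} Section 4) defines ungraded Floer homology $\HF^I(H)$ over $\Z/2$, using loops in all homotopy classes. For windows as above it has the following standard properties:
\begin{itemize}
\item[(F1):] If $H'\le H+e$ with a constant $e\ge0$, there is a map $\HF^I(H)\to\HF^{I+e}(H')$. These maps are compatible with composition. For $H'=H$ we call them \textit{shift maps}.
\item[(F2):] If $(H_t)_{t\in[0,1]}$ is a nonincreasing family whose spectra avoid the endpoints of $I$, then $\HF^I(H_0)\to\HF^I(H_1)$ is an isomorphism.
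\item[(F3):] If $\ph^1_H=\ph^1_{H'}$ and $H_-=H'_-$, there are isomorphisms $\HF^I(H)\cong\HF^I(H')$ which commute with shift maps.
\end{itemize}
The isomorphism (F3) is induced by the loop $\ph^\sigma_{H'}(\ph^\sigma_H)^{-1}$. It changes the action by a locally constant function on the loop space. This function vanishes, because every loop is homotopic into $\{s\le1/100\}$.

\begin{rem}
Floer theory in short windows goes back to \cite{Chekanov}. See \cite{Kerman} for related applications to Reeb orbits on arbitrary closed contact manifolds.
\end{rem}

\subsection{A computation}

Put $A:=Y\times[1/2,2]$. Let $g\ge0$ be a function of $s$ with $g(1)=0$ which is monotone on each side of $1$. We require that $g$ equals a constant $g_\infty>0$ outside $[0.6,1.4]$, and that $g'\ne0$ on $[0.7,1.3]\setminus\{1\}$.

For $H\in\mathcal H$ and a function $f$ on $M$, let $H\#f$ generate the flow of $f$ followed by that of $H$, so that $\ph^1_{H\#f}=\ph_H^1\ph_f^1$. We use fixed time reparametrizations with derivative at most $3$.

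\begin{lem}\label{lem_Morse}
If $g$ is sufficiently $C^2$-small, there is $\hbar_1\in(0,\hbar)$ with the following property. Let $f$ be sufficiently $C^2$-close to $g$ and equal to $g$ outside $Y\times(0.95,1.05)$. Let $Q\in\mathcal H$ satisfy:
\begin{itemize}
\item $\ph_Q^1=\id$ near $A$, and the orbits starting in $A$ have action $0$.
\item Every $1$-periodic orbit of $Q$ has nonnegative action.
\end{itemize}
Then for regular values $a<a'$ of $f$ in $(-\hbar_1/2,\hbar_1/2)$,
\[
\HF^{(a,a')}(Q\#f)\cong H_*(\{f<a'\},\{f<a\};\Z/2).
\]
The number $\hbar_1$ and the smallness conditions do not depend on $Q$.
\end{lem}
\begin{proof}
We may assume that $f$ has no nonconstant $1$-periodic orbits, and that $\hbar_1<\min\{g(0.95),g(1.05)\}$. By (F3) we can replace $Q\#f$ by $Q+f\circ(\ph_Q^\sigma)^{-1}$, whose flow is $\ph_Q^\sigma\ph_f^\sigma$. Its orbits starting outside $A$ have action at least $g_\infty$. So the orbits with action in $(a,a')$ correspond to the critical points of $f$ with value in $(a,a')$, and these lie in $Y\times(0.95,1.05)$.

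Choose the almost complex structure to be $(\ph_Q^\sigma)_*J_0$ on $\ph_Q^\sigma(A)$, and write a Floer cylinder as $\ph_Q^\sigma(u(\tau,\sigma))$. Wherever $u$ takes values in $A$, it is a well defined map on $\R\times S^1$ and solves
\begin{equation}\label{eqn_Floer}
\del_\tau u+J_0(\del_\sigma u-X_f)=0.
\end{equation}

We bound from below the energy $\mathcal E$ of a cylinder for which $u$ crosses $\Sigma:=Y\times[0.8,0.9]$, following an argument of Usher \cite{Usher}. Let $S:=u^{-1}(\Sigma)$. The graph of $u|_S$ is holomorphic for a fixed $\R$-invariant almost complex structure on $\R\times S^1\times\Sigma$. So monotonicity gives $\mathcal E+\mathrm{area}(S)\ge c_1>0$. Next, if $u(\tau,\cdot)$ meets $\Sigma$, then
\[
\int_0^1|\del_\sigma u-X_f|^2\,d\sigma\ge c_2>0.
\]
Indeed, if this integral is small, then $u(\tau,\cdot)$ is a closed loop in $Y\times[0.7,0.95]$, where $X_f=X_g$ has no $1$-periodic orbit; now apply the Arzel\`a--Ascoli theorem. Thus $\mathcal E\ge c_2\,\mathrm{area}(S)$, and $\mathcal E\ge c_1c_2/(1+c_2)$. The same argument applies to $Y\times[1.1,1.2]$. The constants depend only on $g$ and $J_0$. Taking $\hbar_1$ below these bounds, all relevant maps $u$ solve (\ref{eqn_Floer}) and stay in $Y\times[0.8,1.2]$.

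We are now in the classical situation of a small autonomous Hamiltonian (see \cite{SZ} Section 7). Perturb $f$ to be Morse--Smale on $\{a\le f\le a'\}$. Since the energy and $f$ are small, $\eta:=\|du\|_{C^0}+\|f\|_{C^2}$ is small. The field $\del_\sigma u$ solves the linearized equation, which gives $\|\nabla\del_\sigma u\|_{L^2}\le C\eta\|\del_\sigma u\|_{L^2}$. The Poincar\'e inequality for velocities of short loops then forces $\del_\sigma u=0$. So the solutions are the gradient lines of $f$, they are regular, and the Floer complex is the Morse complex.
\end{proof}

\section{A criterion in terms of loops}

\subsection{Statement and proof}

\begin{defn}
A \textit{$(T,\ep)$-loop} for $\lambda$ is a smooth loop $(\ell_\sigma)_{\sigma\in S^1}$ of contactomorphisms with $\ell_0=\id$ such that
\[
|k_\sigma-T|\le\ep,\qquad \tfrac12\lambda\le\ell_\sigma^*\lambda\le2\lambda,
\]
where $k_\sigma:=\lambda(\del_\sigma\ell_\sigma\circ\ell_\sigma^{-1})$ is its contact Hamiltonian.
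\end{defn}

\begin{thm}\label{thm_criterion2}
Let $\lambda$ be a contact form on a closed manifold $Y$, and let $h\in C^\infty(Y)\setminus\{0\}$ be nonnegative or nonpositive. There is $\ep>0$ with the following property. If $\lambda$ admits a $(T,\ep)$-loop with $T\ge1$, then there are $t\in[0,1]$ and $\gamma\in P(Y,e^{th}\lambda)$ such that $\gamma$ meets $\supp h$ and $T_\gamma\le T+1$.
\end{thm}

\begin{rem}
As in \cite{Irie_dense}, the absence of new orbits keeps the action spectrum fixed. The idea of comparing the perturbation accumulated over a long time with one fixed bump comes from \cite{CS}.
\end{rem}

\begin{proof}
We may assume $|h|\le1$. In the symbol $\mp$, the upper sign refers to the case $h\ge0$.

\textbf{Step 1: choices independent of $T$.}
Take a closed ball $B\subset Y$ and $c\in(0,1/2)$ such that $h$ does not vanish on $B':=\bigcup_{|\tau|\le3c}\ph^\tau(B)$. Put $c':=\frac13\min_{B'}|e^{-h}-1|$. Take $g$ and $\hbar_1$ as in Lemma \ref{lem_Morse}, with $|g'|\le c$.

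Let $\kappa_1:Y\to[0,1]$ be a radial bump function supported in $B$, whose critical values are $0$ and $1$ and whose superlevel sets $\{\kappa_1>q\}$, $0<q<1$, are balls. Let $\kappa_2:\R_{>0}\to[0,1]$ be supported in $(0.95,1.05)$ and equal to $1$ near $1$. Put
\[
\kappa(y,s):=m\,\kappa_1(y)\kappa_2(s),\qquad f:=g\mp\kappa.
\]
Here $m>0$ is so small that Lemma \ref{lem_Morse} applies to $f$, that $m<\hbar_1/2$ and $2m\le cc'$, and that $g\ge2m$ wherever $\kappa_2\ne1$. Choose $\ep\in(0,1/2)$ such that $e:=120\ep$ satisfies $4e<m/8$.

For $a\in(0,m/4)$ write $V^a(H):=\HF^{(a-m/2,\,a+m/2)}(H)$.

Finally, fix a nondecreasing function $\chi$ on $\R_{>0}$ with $\chi(s)=s$ on $[1/10,10]$. We require $\chi$ to be constant on $(0,1/30]$ and on $[20,\infty)$, convex on $(0,1]$, and concave on $[1,\infty)$. Then $\chi\ge1/30$, $0\le\chi'\le1$, and $\chi(s)-s\chi'(s)\ge0$.

\textbf{Step 2: the model.}
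Given a $(T,\ep)$-loop with $T\ge1$, put
\[
P:=T\chi(s),\qquad Q:=T\chi(q),\qquad\text{where }q:=sk_\sigma/T.
\]
Then $P,Q\in\mathcal H$ and $|P-Q|\le40\ep$. Hence
\begin{equation}\label{eqn_close}
|P\#g-Q\#g|\le e,\qquad|P\#f-Q\#f|\le e.
\end{equation}
The function $sk_\sigma$ generates the lift of $\ell_\sigma$ to $M$. Along its orbits starting in $A$ we have $s\in[1/4,4]$, and so $q\in[1/8,6]$. Thus $\ph_Q^1=\id$ near $A$. Since $q$ is homogeneous in $s$, the action of any $1$-periodic orbit of $Q$ is $T\int(\chi(q)-q\chi'(q))\,d\sigma$. This is nonnegative, and zero for orbits starting in $A$. Hence Lemma \ref{lem_Morse} applies to $Q$.

Let $d:=\dim H_*(Y;\Z/2)$. We obtain $\dim V^a(Q\#g)=d$ for all $a\in(0,m/4)$. The shift maps between these spaces are isomorphisms, since $0$ is the only action of $Q\#g$ in $(-m,m)$.

For $a'<m$, the set $\{f<a'\}$ deformation retracts to $\{\mp m\kappa_1<a'\}\times\{1\}$. So $V^a(Q\#f)$ is the homology of $Y$ relative to a ball if $h\ge0$, and the homology of the complement of a ball if $h\le0$. In both cases
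\begin{equation}\label{eqn_drop}
\dim V^a(Q\#f)=d-1.
\end{equation}

\textbf{Step 3: the perturbed forms.}
Put $\rho:=T\chi+g$. Then $0\le\rho'\le T+1$, and $\rho'\ge T/2$ on $[1/10,10]$. The Hamiltonians
\[
H_t(y,s):=\rho(se^{-th(y)})\qquad(t\in[0,1])
\]
belong to $\mathcal H$, are monotone in $t$, and satisfy $\ph^1_{H_0}=\ph_P^1\ph_g^1$. A $1$-periodic orbit of $H_t$ lies on a level $se^{-th}=s_0$ and has action $\rho(s_0)-s_0\rho'(s_0)$. Either $\rho'(s_0)=0$, or the orbit corresponds to a Reeb orbit of $e^{th}\lambda$ with period $\rho'(s_0)$.

Suppose that the conclusion of the theorem fails. Then all forms $e^{th}\lambda$ have the same Reeb orbits of period at most $T+1$, so the spectrum of $H_t$ is independent of $t$. By (F2), the monotone map between $V^a(H_0)$ and $V^a(H_1)$ is an isomorphism for almost every $a$.

Take a function $\beta$ supported in $(0,c/T)$ with $0\le\beta\le2T/c$ and $\int\beta=1$. Put $b(\sigma):=\int_0^\sigma\beta$ and
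\[
H':=H_0\mp\beta(\sigma)\,\kappa\circ\ph_g^{b(\sigma)}\circ\ph_{H_0}^{-\sigma}.
\]
The flow of $H'$ is $\ph_{H_0}^\sigma\ph_g^{-b(\sigma)}\ph_f^{b(\sigma)}$, so $\ph^1_{H'}=\ph_P^1\ph_f^1$. The function $H'-H_0$ is supported in $B'\times[0.95,1.05]$, and on this set
\[
|H'-H_0|\le2Tm/c\le c'T\le|H_1-H_0|.
\]
Thus $H'$ lies between $H_0$ and $H_1$, and the isomorphisms above factor through $V^a(H')$, compatibly with shift maps.

\textbf{Step 4: comparison of ranks.}
Take a generic $a\in(0,m/8)$, and let $\mathrm{rk}(H)$ be the rank of the shift map $V^{a+e}(H)\to V^{a+3e}(H)$. By Step 3 and (F3),
\[
\mathrm{rk}(P\#g)=\mathrm{rk}(H_0)\le\mathrm{rk}(H')=\mathrm{rk}(P\#f).
\]
By (\ref{eqn_close}) and (F1), the isomorphism $V^a(Q\#g)\to V^{a+4e}(Q\#g)$ factors through the shift map of $P\#g$. Hence $\mathrm{rk}(P\#g)\ge d$. Likewise the shift map of $P\#f$ factors through $V^{a+2e}(Q\#f)$, so $\mathrm{rk}(P\#f)\le d-1$ by (\ref{eqn_drop}). This is a contradiction.
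\end{proof}

\subsection{Proof of Theorem \ref{thm_near}}

By Theorem \ref{thm_criterion2}, it suffices to find $(T_j,\ep_j)$-loops with $T_j\ge1$ and $\ep_j\to0$.

If $\lambda$ is near-periodic, let $\ell_\sigma$ be the time $\sigma T_j$ Reeb flow of $e^{u_j}\lambda$. Then $k_\sigma=T_je^{-u_j}$ and $\ell_\sigma^*\lambda=e^{u_j-u_j\circ\ell_\sigma}\lambda$, so these loops are as required for large $j$.

Suppose that $\ph^{T_j}\to\id$ in $C^1$. The Legendrian graphs of the strict contactomorphisms $\ph^{-T_j}$ in $Y\times Y\times\R$ converge in $C^1$ to the diagonal. In a fixed Weinstein chart they are the $1$-jets of functions $S_j$ on $Y$ with $\|S_j\|_{C^2}\to0$. For large $j$, the $1$-jets of $\sigma S_j$, $\sigma\in[0,1]$, are the graphs of a contact isotopy $\psi_\sigma$ from $\id$ to $\ph^{-T_j}$. Its contact Hamiltonian is $O(\|S_j\|_{C^0})$, and its conformal factors tend to $1$ uniformly. Fix $b:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Since the Reeb flow preserves $\lambda$, the loops $\ell_\sigma:=\ph^{\sigma T_j}\circ\psi_{b(\sigma)}$ are as required.
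\qed

\end{document}
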